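\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mN}{\mathcal N}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\ee}{\mathbf e}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Enriques Surfaces -- Brauer groups and rational families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J28; 14F22, 14J15, 11F55}
\keywords{Enriques surface, Brauer group, rational family, Borcherds product, Kodaira dimension}

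\begin{abstract}
The Enriques surfaces whose Brauer group dies on the K3 cover are parametrised by nine-dimensional moduli spaces $\mB_N$, one for each odd $N\geq 3$. In every $\mB_N$ we construct an explicit rational family over $\Q$ with seven moduli. We prove that seven is optimal, even over $\C$, for all $N$ outside a set of density zero. We also show that $\mB_N$ is uniruled for $N\leq 171$ and of general type for $N\geq 1157$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex Enriques surface with K3 cover $\pi:X\to S$ and covering involution $\tau$. Beauville \cite{Beau} showed that $\pi^*\Br(S)$ vanishes exactly when, for some odd $N\geq 3$, there is a primitive class $D\in\NS(X)$ with
\[
\tau^*D=-D,\qquad D^2=-2N.
\]
We say that the pair $(S,\pm D)$ has \emph{level} $N$. Such pairs have an irreducible moduli space $\mB_N$ of dimension nine. This space is defined through periods, and Beauville asked for explicit members, in particular over $\Q$.

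Isolated examples were found by Garbagnati and van Geemen (see \cite{GS}) and by Hulek and Sch\"utt \cite{HS}. Garbagnati and Sch\"utt \cite{GS} then built one-dimensional families of every level from isogenous elliptic curves, with equations over $\Q$ for $N=3$. The later examples in \cite{SV} and \cite{HN} again have at most one modulus.

Here we determine, for almost every level, how large a rationally parametrised family can be. We call a family of triples $(X,\tau,D)$ \emph{rational over $\Q$} if it is defined over an open subset of an affine space over $\Q$. Its \emph{number of moduli} is the dimension of its image in $\mB_N$.

\begin{Theorem}\label{thm1}
For every odd $N\geq 3$ there is an explicit family of level $N$, rational over $\Q$, with seven moduli. Every member satisfies $\pi^*\Br(S)=\{0\}$. There is such a family with eight moduli if $N=3a^2+2ab+2b^2$ for coprime integers $a,b$, and one with nine moduli if $N=3$.
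\end{Theorem}

All these families come from the single equation \eqref{eq:f}. In fact two seven-dimensional families serve for all $N$, with a suitable choice of $D$. The next theorem shows that the number seven usually cannot be raised.

\begin{Theorem}\label{thm2}
There is a constant $\delta$ with the following property. If $N\geq 1157$ is odd and is not represented by a positive definite lattice of rank two and determinant at most $\delta$, then $\mB_N$ contains no uniruled subvariety of dimension eight or nine.

Consequently, for all but $O(x/\sqrt{\log x})$ odd levels $N\leq x$, the largest number of moduli of a family of level $N$ over a unirational base is exactly seven, both over $\Q$ and over $\C$.
\end{Theorem}

By Theorem \ref{thm1} there are infinitely many exceptional levels, for instance the primes $N\equiv 3,7 \bmod 20$. Nine moduli, however, can be reached only finitely often:

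\begin{Theorem}\label{thm3}
Let $N\geq 3$ be odd. Then $\mB_N$ is uniruled if $N\leq 171$ and of general type if $N\geq 1157$.
\end{Theorem}

We do not settle the range between these bounds, and we have not computed $\delta$.

The negative results rest on two Borcherds products, of weights four and eight. Restricting such products in order to prove general type is the method of Gritsenko, Hulek and Sankaran \cite{GHS1}. Subvarieties of modular varieties were treated through modular forms and truncated Reid--Tai sums by Weissauer \cite{We} and, in the orthogonal case, by Ma \cite{Ma2}. In our situation the weight eight equals the dimension of a divisor in $\mB_N$, and the zeros of the product are known. This lets us handle every divisor on which the Picard number does not jump. For the remaining divisors we use a finiteness theorem of Ma \cite{Ma1}. The proof of uniruledness follows \cite{GH}, \cite{BBFW} and \cite{Ba}.

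Section \ref{s:basics} collects facts on lattices and describes $\mB_N$. In Section \ref{s:geom} we give a projective model for the very general member of each $\mB_N$ and prove Theorem \ref{thm1}. The modular forms are constructed in Section \ref{s:forms}. Section \ref{s:curv} develops a criterion for a subvariety not to be uniruled, and Section \ref{s:proofs} deduces Theorems \ref{thm2} and \ref{thm3}.

\section{Basic Properties}\label{s:basics}

From now on $N\geq 3$ is odd. We write $\ee(t)=e^{2\pi it}$.

\subsection{Lattices}

Lattices are integral, but need not be even. We denote orthogonal sums by $+$, the dual of $L$ by $L^\vee$, and a diagonal lattice by $\langle a_1,\dots,a_r\rangle$. Let $U$ be the hyperbolic plane and $E_{10}=U+E_8(-1)$. For primitive sublattices $M,J\subset L$, with $M$ non-degenerate and $J$ isotropic, one has the standard formulas
\begin{equation}\label{eq:det}
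|\det M^\perp|=|\det L|\cdot|\det (M_\Q\cap L^\vee)|,\qquad
|\det (J^\perp/J)|=\frac{|\det L|}{[J_\Q\cap L^\vee:J]^2}.
\end{equation}

\begin{Lemma}\label{lem:stable}
Let $M\subset L$ be primitive and non-degenerate. If $g\in O(L)$ acts trivially on $L^\vee/L$ and on $M^\perp$, then $(g-1)M^\vee\subset M$. In particular $\det M$ divides $\det((g-1)|_M)$.
\end{Lemma}

\begin{proof}
The projection $L^\vee\to M^\vee$ is onto, so $(g-1)M^\vee=(g-1)L^\vee\subset L\cap M_\Q=M$.
\end{proof}

\begin{Lemma}\label{lem:short}
Let $M$ be a negative definite lattice of rank $m$.
\begin{enumerate}
\item If $1\leq m\leq 3$ and $|\det M|\leq 2^m$, then $M$ represents $-1$ or $-2$.
\item If $M$ is even, $m\in\{8,10,16\}$ and $|\det M|\leq 64$, then $M$ represents $-2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $m\leq 3$ Hermite's constant is at most $2^{1/3}<3/2$, which gives (1). A counterexample to (2) would yield a sphere packing of centre density at least $1/8$. In these three dimensions Rogers' upper bound is below $0.118$ \cite[Table 1.2]{CS}.
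\end{proof}

\subsection{The Brauer group}

For every Enriques surface the anti-invariant part of $H^2(X,\Z)$ is isometric to
\[
\Lambda^-=U+E_{10}(2).
\]
It contains no algebraic class of square $-2$, and this is the only restriction on the period \cite[Ch.~VIII]{BHPV}. We use Beauville's criterion in the following form.

\begin{Theorem}[{\cite[Cor.~5.7]{Beau}}]\label{thm:Beau}
The map $\pi^*:\Br(S)\to\Br(X)$ is zero precisely when some anti-invariant class in $\NS(X)$ has square congruent to $2$ modulo $4$.
\end{Theorem}

\subsection{The moduli space $\mB_N$}\label{ss:moduli}

The primitive vectors of square $-2N$ in $\Lambda^-$ form one orbit under $O(\Lambda^-)$ (\cite{Al}, \cite{KS}). So we may take $D=(1,-N)\in U$. With $h=(1,N)$ we obtain $D^\perp=T(2)$, where
\[
T=E_{10}+\Z h,\qquad h^2=N \text{ in } T.
\]
The even sublattice of $T$ is $T_0=E_{10}+2\Z h$. Let $\mD$ be a component of
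\[
\{[z]\in\PP(T_\C):\ z^2=0,\ (z,\bar z)>0\}.
\]
Let $\tG$ be the group of isometries of $T$ that preserve $\mD$ and act trivially on $T^\vee/T\cong\Z/N\Z$. Put $\Gamma=\pm\tG$.

Any primitive vector $h$ of square $2N$ in an even unimodular lattice $L$ gives a primitive embedding
\begin{equation}\label{eq:emb}
T(2)\hookrightarrow \Lambda_L:=L+E_{10}(2),\qquad\text{with } T_0\subset 2\Lambda_L^\vee.
\end{equation}
The projection of $\Lambda_L$ to $T_\Q$ is $T+\Z h/2N$. Hence $g\in O(T)$ extends by the identity on the orthogonal complement if and only if $gh\equiv h \bmod 2NT$. The congruence modulo $2T$ is automatic, since $h$ is a characteristic vector of $T$ and $\det T$ is odd. So the condition says that $g$ is trivial on $T^\vee/T$.

Taking $L=U$ and applying the Torelli theorem, we find that $\mB_N$ is a Zariski open subset of $\Gamma\backslash\mD$. It consists of the periods orthogonal to no $(-2)$-vector of $\Lambda^-$. A prime divisor in $\mB_N$ is called \emph{special} if it comes from a hyperplane $u^\perp$ with $u\in T$.

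\section{Geometric construction}\label{s:geom}

\subsection{Horikawa models}

Let $f(x,y)$ be a polynomial of bidegree $(4,4)$ that is invariant under $\imath(x,y)=(-x,-y)$. Assume that the curve $f=0$ in $\PP^1\times\PP^1$ has at most simple singularities and avoids the four fixed points of $\imath$. Then the minimal resolution $X$ of
\[
w^2=f(x,y)
\]
is a K3 surface with Enriques involution $\tau(x,y,w)=(-x,-y,-w)$. Every Enriques surface without smooth rational curves arises in this way \cite[VIII.18]{BHPV}.

Let $F_1,F_2$ be the fibre classes of $x$ and $y$, so that $F_1\cdot F_2=2$, and put $H=F_1+F_2$. Let $\sigma$ be the involution $w\mapsto -w$.

\subsection{The very general member of $\mB_N$}

The full nine-dimensional family can be described by a single rational curve.

\begin{Proposition}
Let $f=0$ be smooth. Suppose that there is an embedding $\PP^1\to X$, $t\mapsto (x(t),y(t),w(t))$, where $x,y$ are odd rational functions of degrees $2$ and $N-1$, and $w$ is even. Then $X$ carries an anti-invariant divisor of square $-2N$, so $\pi^*\Br(S)=\{0\}$. Every member of $\mB_N$ with $\rho(X)=11$ has this form.
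\end{Proposition}

\begin{proof}
Write $N=2k+1$ and let $C$ be the image of the embedding. It is stable under $\sigma\tau$, so $C+\tau C=C+\sigma C\sim 2kF_1+2F_2$. Thus $D=C-kF_1-F_2$ is anti-invariant, and $D^2=-2-4k=-2N$.

Conversely let $\rho(X)=11$. Since $D/2\notin(\Lambda^-)^\vee$, we have $\NS(X)=E_{10}(2)+\Z D$. A smooth rational curve on $S$ would give an anti-invariant class of square $-4$. There is none, so $S$ has a Horikawa model. As $F_1^\perp/F_1=E_8(-2)+\langle -2N\rangle$ does not represent $-2$, the branch curve is smooth and all fibres of $x$ are irreducible.

The class $kF_1+F_2+D$ has square $-2$ and degree two on $F_1$, so it is effective. All intersection numbers on $X$ are even. Hence this class equals $C+jF_1$ with $C$ irreducible and $j\geq0$. From $C^2=-2-4j$ we get $j=0$, and $C$ is smooth and rational. Both $\sigma$ and $\tau$ send $D$ to $-D$, so $\sigma\tau$ preserves $C$. Having finitely many fixed points, it acts on $C$ as $t\mapsto -t$ in a suitable coordinate. Finally $C\cdot F_1=2$ and $C\cdot F_2=N-1$.
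\end{proof}

\subsection{Four rational families}\label{ss:fam}

Put $p=xy$. Take linear polynomials $\ell=\ell_0+\ell_1p$, $A=A_0+A_1p$, $B=B_0+B_1p$, and an element $R$ of the span $V$ of $1,x^2,xy,y^2,x^2y^2$. Set
\[
Q=x^2+y^2-\ell,\qquad g=A(x^2-y^2)+B.
\]
Our basic equation is
\begin{equation}\label{eq:f}
w^2=f=A^2(\ell^2-4p^2)+2AB(x^2-y^2)+B^2+QR.
\end{equation}
The polynomial $f$ is invariant of bidegree $(4,4)$, and
\begin{equation}\label{eq:g}
f=g^2+Q\bigl(R-A^2(x^2+y^2+\ell)\bigr).
\end{equation}
Let $P=(x_0,y_0)$ with $x_0y_0\neq 0$. We define four families.

\begin{description}
\item[$\mF_9$] All $11$ coefficients are free.
\item[$\mF_8$] We let $P$ vary and impose
\[
Q(P)=0,\qquad g(P)=0,\qquad R(P)=2A(P)^2\ell(P).
\]
These equations determine $\ell_0$, $B_0$ and the coefficient of $x^2$ in $R$, which leaves $10$ parameters. By \eqref{eq:g}, $f$ is singular at $\pm P$.
\item[$\mF_7$] Within $\mF_8$ we introduce a parameter $\kappa$, put $g_0=B_0-A_0\ell_0$, and impose
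\[
R(0,y)=2A_0B_0+2\kappa g_0+\kappa^2(y^2-\ell_0).
\]
This leaves $9$ parameters, and $f(0,y)=(g_0+\kappa(y^2-\ell_0))^2$.
\item[$\mF_7'$] We take $\ell=(c+c^{-1})p$, let $P$ vary with $Q(P)\neq0$, and require $f$ to be singular at $P$. These three linear conditions determine the coefficients of $1,x^2,y^2$ in $R$, which leaves $9$ parameters.
\end{description}

\begin{Lemma}\label{lem:Bertini}
For general parameters the curve $f=0$ avoids the fixed points of $\imath$. It is smooth for $\mF_9$. For the other families its only singularities are nodes at $\pm P$.
\end{Lemma}

\begin{proof}
Fix general values of all parameters except the free coefficients of $R$. Then $f$ runs through a coset $f_1+QV'$, where in the four cases $V'$ is
\begin{gather*}
V,\qquad \{R\in V: R(P)=0\},\qquad
x\cdot\operatorname{span}\{y_0x-x_0y,\ x(y^2-y_0^2)\},\\
\operatorname{span}\{(y_0x-x_0y)^2,\ (xy-x_0y_0)^2\}.
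\end{gather*}
The fixed curve $Z$ of the linear system $QV'$ is $xQ=0$ for $\mF_7$ and $Q=0$ otherwise. The moving part is free for $\mF_9$. In the other cases its base points are $\pm P$, together with $(0,0)$ and $(0,\infty)$ for $\mF_7$.

We claim that $f_1$ vanishes neither at the singular points of $Z$ nor at the fixed points of $\imath$ on $Z$. At $(\infty,\infty)$ its value is $A_1^2(\ell_1^2-4)$. For $\mF_7'$ the only other such point is $(0,0)$, with value $B_0^2$. For $\mF_7$ the other points lie on $x=0$, and we use the formula for $f(0,y)$.

Hence any base point of the system spanned by $f_1$ and $QV'$, other than $\pm P$, is not fixed by $\imath$ and is a smooth point of the general member of $QV'$. At $\pm P$ that member has a node. Bertini's theorem completes the proof.
\end{proof}

After shrinking the parameter spaces and blowing up the nodes, we obtain four smooth families of K3 surfaces with Enriques involution over open subsets of affine spaces over $\Q$.

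\subsection{Anti-invariant divisors}

\begin{Proposition}\label{prop:W}
The families $\mF_9,\mF_8,\mF_7,\mF_7'$ have $9,8,7,7$ moduli. They carry anti-invariant divisors, defined over the base, that span a lattice $W(-2)$ with $W$ respectively equal to
\[
\langle 3\rangle,\qquad
\begin{pmatrix}3&1\\1&2\end{pmatrix},\qquad
W_7=\begin{pmatrix}3&1&-1\\1&2&0\\-1&0&4\end{pmatrix},\qquad
W_7'=\langle 3,3,2\rangle.
\]
\end{Proposition}

\begin{proof}
By \eqref{eq:g} the curve $Q=0$ lifts to $X$ through $w=g$. It has a node at $(\infty,\infty)$. On the two branches $y/x$ tends to the roots $c^{\pm1}$ of $1-\ell_1c+c^2$, so the fibre coordinate $w/p^2$ tends to the opposite values $\pm A_1(c^{-1}-c)$. Thus the lift separates the branches. Since $g$ is $\imath$-invariant, $\tau$ maps it to the other lift $w=-g$.

In the first three families the lift is therefore a smooth rational curve $C$ with $C\cdot H=4$. For $\mF_9$ we have $C+\tau C\sim 2H$, and $C-H$ is anti-invariant of square $-6$.

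For $\mF_8$ and $\mF_7$ let $\Theta$ be the exceptional curve over $P$. Then
\[
C+\tau C+\Theta+\tau\Theta\sim 2H,\qquad C\cdot\Theta=C\cdot\tau\Theta=1.
\]
For $\mF_7$ we also have the curve $G$ given by $x=0$, $w=g_0+\kappa(y^2-\ell_0)$. It is disjoint from $\Theta$ and $\tau\Theta$, and $G+\tau G\sim F_1$. Both points of $C$ over $x=0$ have $w=g_0$, so $C\cdot G=2$ and $C\cdot\tau G=0$. The anti-invariant classes
\[
C+\Theta-H,\qquad \Theta-\tau\Theta,\qquad G-\tau G
\]
now have Gram matrix $-2W_7$. The first two serve for $\mF_8$.

For $\mF_7'$ the curve $Q=0$ consists of two curves of bidegree $(1,1)$ through $(0,0)$ and $(\infty,\infty)$. Their lifts $C_1,C_2$ meet only above $(0,0)$. Hence $C_i+\tau C_i\sim H$ and $C_1\cdot C_2=C_1\cdot\tau C_2=1$. The anti-invariant classes $C_1-C_2$, $C_1-\tau C_2$ and $\Theta-\tau\Theta$ span $W_7'(-2)$.

It remains to count moduli. On a given surface there are countably many choices for $F_1,F_2$ and for the above $(-2)$-curves. Each choice fixes $x,y,w$ up to finite ambiguity and three scalings. The shape of $Q$ removes one scaling. The coordinates and the curves then determine all parameters up to finite ambiguity. So the fibres of the moduli map have dimension at most two. This gives the stated numbers as lower bounds. They are also upper bounds, because $\rho(X)\geq 10+\rk W$.
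\end{proof}

\subsection{Ternary forms}

\begin{Lemma}\label{lem:tern}
An odd integer $N\geq3$ is primitively represented by $W_7$ if $N\not\equiv 2\bmod 3$, and by $W_7'$ if $N\equiv 2 \bmod 3$.
\end{Lemma}

\begin{proof}
The basis $(1,0,-1),(1,-1,0),(1,1,1)$ gives an identification
\begin{equation}\label{eq:W7}
W_7=\{(a,b,c)\in\langle1,1,2\rangle:\ a+b+c\equiv0\bmod 3\}.
\end{equation}
By Gauss, $2N$ is a sum of three squares without common factor. Two of them are odd and one is even, so $2N=(a+b)^2+(a-b)^2+(2c)^2$. Thus $N=a^2+b^2+2c^2$ with $\gcd(a,b,c)=1$. If at least two of $a,b,c$ are prime to $3$, a change of signs puts the vector in $W_7$.

Otherwise, if $N\not\equiv2\bmod 3$, we may assume that $3\nmid a$ and $3\mid b,c$. Here $(b,c)\neq(0,0)$ since $N>1$. In $\Z[\sqrt{-2}]$ write $3=\varpi\bar\varpi$ and $b+c\sqrt{-2}=3^k\beta$, where we may assume $\bar\varpi\nmid\beta$. Put $b'+c'\sqrt{-2}=\varpi^{2k}\beta$. This element has the same norm, a multiple of $3$, but is not divisible by $3$. Hence $3\nmid b'c'$. The vector $(a,b',c')$ is still primitive, and we are back in the first case.

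Now let $N\equiv2\bmod3$. The lattice $\langle1,1,6\rangle$ is alone in its genus: the other positive ternary lattices of determinant $6$ are $\langle1,2,3\rangle$ and $A_1+A_2$ \cite[Ch.~15]{CS}, and they differ from it at $3$ and at $2$ respectively. It represents $3N$ primitively over every $\Z_p$. This is clear for $p\geq5$. For $p=3$ note that $N/2$ is a square. For $p=2$ note that $1+b^2+6c^2$ takes every odd value modulo $8$. So $3N=a^2+b^2+6c^2$ has a primitive solution. Necessarily $3\mid a,b$, and $N=3(a/3)^2+3(b/3)^2+2c^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

In each case of the theorem, Proposition \ref{prop:W} and Lemma \ref{lem:tern} provide a family with the required number of moduli and a primitive vector $D\in W(-2)$ of square $-2N$. By Theorem \ref{thm:Beau} the Brauer group pulls back to zero on every member.

We check that $D$ is primitive in $\NS(X)$. A prime dividing it is odd, and yields an integral overlattice of $W$ with that prime as index. By the determinants the prime is $3$. Then $9\mid N$, so $W=W_7$. The $3$-part of $W_7^\vee/W_7$ is cyclic, as the last two basis vectors span a lattice of determinant $8$. So the overlattice must be $\langle1,1,2\rangle$ from \eqref{eq:W7}. It represents $1$, which gives an anti-invariant algebraic class of square $-2$. This is impossible. \qed

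\section{Modular forms}\label{s:forms}

A modular form of weight $k$ is a holomorphic function $F$ on the cone over $\mD$, homogeneous of degree $-k$, with $F(\gamma z)=\chi(\gamma)F(z)$ for a character $\chi$ of $\Gamma$. We put $\|F\|^2=|F(z)|^2(z,\bar z)^k$. For a cusp form $\|F\|$ is bounded and tends to zero at infinity in $\Gamma\backslash\mD$.

\subsection{Characters}\label{ss:char}

Let $\Gamma_0\subset\tG$ consist of the elements of determinant one that act trivially on $T_0^\vee/T_0\cong\Z/4\Z\times\Z/N\Z$. It contains the Eichler transvections of $T_0$. The lattice $T_0$ contains $E_{10}$ and two orthogonal hyperbolic planes, so $\Gamma_0$ is perfect by \cite[Thm.~1.7]{GHS2}.

The reflections in vectors of $T$ of square $-2$ and $-1$ lie in $\tG$. They act on the factor $\Z/4\Z$ by $1$ and $-1$ respectively. Hence together with $\Gamma_0$ they generate $\tG$. In particular every character of $\Gamma$ is trivial on $\Gamma_0$ and takes values in $\{\pm1\}$.

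\subsection{Two Borcherds products}

Let $\Lambda=E_{10}+E_{10}(2)$; this is the lattice $II_{2,18}(2_{II}^{+10})$. We need the following holomorphic forms. Each is modular, with a character, for all isometries of its lattice that preserve the period domain.
\begin{itemize}
\item The form $\Phi$ of weight $4$ for $\Lambda^-$. Its zeros are the hyperplanes orthogonal to $(-2)$-vectors (\cite{Bo1}, \cite[Ex.~13.7]{Bo2}).
\item The form $\Psi$ of weight $8$ for $\Lambda$, lifted from $\eta(t)^{-8}\eta(2t)^{-8}$. Its zeros are simple. They are the hyperplanes $r^\perp$ where $r\in\Lambda$ has square $-2$, or $r\in2\Lambda^\vee$ has square $-4$ (\cite{Sch}, based on \cite[Thm.~13.3]{Bo2}).
\end{itemize}
Call $h\in E_{10}$ \emph{regular} if it is primitive and orthogonal to no $(-2)$-vector.

\begin{Proposition}\label{prop:forms}
\begin{enumerate}
\item The restriction of $\Phi$ to $\mD$ is a cusp form for $\Gamma$ without zeros on $\mB_N$.
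\item Let $h\in E_{10}$ be regular of square $2N$. The restriction $\Psi_h$ of $\Psi$ along \eqref{eq:emb} is a non-zero cusp form for $\Gamma$ whose zeros are special divisors. Its character on $\tG$ is the determinant. It vanishes on the mirror of every reflection in $\Gamma$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Both restrictions are modular by \ref{ss:moduli}, and $\Phi$ has no zeros on $\mB_N$ by the description of $\mB_N$ given there. No vector of square $-4$ in the unimodular summand of $\Lambda$ lies in $2\Lambda^\vee$. So regularity of $h$ gives $\Psi_h\neq0$.

Let $J\subset T$ be a primitive isotropic plane. Then $J\subset T_0\subset2\Lambda_L^\vee$ for $L=U,E_{10}$. By \eqref{eq:det} the lattice $J^\perp/J$, formed in $\Lambda_L$, has determinant at most $2^{10}/16=64$. Its rank is $8$ or $16$. By Lemma \ref{lem:short} some $(-2)$-vector of $\Lambda_L$ is orthogonal to $J$. The closure of its mirror contains the boundary curve attached to $J$, so the forms vanish on this curve. Every zero-dimensional cusp lies in the closure of a boundary curve, since indefinite forms of rank nine are isotropic. Thus both restrictions are cusp forms.

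A vector of square $-1$ or $-2$ in $T$ becomes a vector of square $-2$ in $\Lambda$, or of square $-4$ in $2\Lambda^\vee$. So $\Psi$ has a simple zero on its mirror and changes sign under its reflection. By \ref{ss:char} the character on $\tG$ is the determinant. By Lemma \ref{lem:stable} there are no other reflections in $\tG$.

Finally let $\gamma$ be a reflection with $-\gamma\in\tG$, and let $T'$ be its fixed lattice. Lemma \ref{lem:stable} shows that $2T'^\vee\subset T'$. As $\det T$ is odd and $T'$ has corank one, the $2$-part of $T'^\vee/T'$ is cyclic. So $|\det T'|\leq2$, and the even sublattice $T'_0$ has $|\det T_0'|\leq 8$. Since $\frac12T_0'\subset\Lambda^\vee$, formula \eqref{eq:det} shows that the orthogonal complement of $T'$ in $\Lambda$ has determinant at most $2^{10}\cdot2^{-10}\cdot8$. It has rank $10$, so it contains a $(-2)$-vector. Hence $\Psi_h$ vanishes on the mirror of $\gamma$.
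\end{proof}

\subsection{Regular vectors}

\begin{Lemma}\label{lem:reg}
For $N\geq1157$ there is a regular vector of square $2N$ in $E_{10}$.
\end{Lemma}

\begin{proof}
The lattice $E_{10}$ is generated by isotropic vectors $f_1,\dots,f_{10}$ with $(f_i,f_j)=1$ for $i\neq j$, and by $\Delta=\frac13\sum f_i$. A system of simple roots for its $(-2)$-vectors consists of the nine vectors $f_{i+1}-f_i$ and of $\Delta-f_8-f_9-f_{10}$ \cite[\S1.5]{CDL}. The Weyl vector $\varrho$ has product one with every simple root. It satisfies $(\varrho,f_i)=29+i$, $(\varrho,\Delta)=115$ and $\varrho^2=1240$.

For integers $a,b,c\geq0$ and $n_1\geq\dots\geq n_7\geq0$ put
\[
h=\varrho+a(\Delta-f_{10})+b(2\Delta-f_9-f_{10})+c\Delta+\sum_{i=1}^7n_if_i.
\]
All products of $h$ with simple roots are positive. If $abc=0$ one of them equals one, so $h$ is regular. With $t=2a+4b+3c$ we find
\begin{align*}
\tfrac12h^2&=\beta+\sum_i(29+t+i)n_i+\sum_{i<j}n_in_j,\\
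\beta&=620+76a+153b+115c+2a^2+9b^2+5c^2+9ab+7ac+14bc.
\end{align*}
Raising $n_1$ by one raises $\frac12h^2$ by $30+t+n_2+\dots+n_7$. This increment is $41$ for each entry of the table below. An entry lists the non-zero $n_i$, followed by $\frac12h^2$.
\[
\begin{array}{c|c|llll}
(a,b,c)&\beta&\\ \hline
(0,0,0)&620&2222221:1118&33332:1144&333311:1146&333221:1148\\
&&3332111:1151&332222:1152&3322211:1154&4443:1175\\
&&44421:1178&44331:1180&444111:1181&44322:1182\\
&&443211:1184&4431111:1188&4422111:1190\\
(1,0,0)&698&222221:1125&2222111:1128&33321:1157&33222:1160\\
&&332211:1162&44311:1194&44221:1196\\
(0,0,1)&740&22222:1130&222211:1132&2221111:1136&3332:1163\\
&&33311:1165&33221:1167&332111:1170\\
(2,0,0)&780&2211111:1142&3331:1168&33211:1172&331111:1176\\
(0,1,0)&782&33211:1174\\
(1,0,1)&825&3321:1179\\
(0,0,2)&870&332:1186\\
(0,1,1)&916&222:1156&2211:1158\\
(4,0,0)&956&1111:1120\\
(0,2,0)&962&221:1164\\
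(1,0,3)&1109&\emptyset:1109
\end{array}
\]
These $41$ values are distinct modulo $41$, and none exceeds $1196$. So every integer $\geq 1156$ is attained.
\end{proof}

\section{Subvarieties and curvature}\label{s:curv}

\subsection{Outline}

We equip the canonical bundle of a subvariety with a singular metric built from a cusp form. Its curvature is non-negative as soon as the weight does not exceed the dimension. The main work is to extend the metric over a smooth projective model. This comes down to an inequality for the local monodromies.

\subsection{Set-up}\label{ss:setup}

Let $T'$ be either $T$ or $u^\perp$ for some $u\in T$ with $u^2<0$. Its signature is $(2,n)$ with $n=9$ or $8$. Let $\mD'\subset\mD$ be its period domain and $\Gamma'\subset\Gamma$ its stabiliser. Consider a subvariety of $\Gamma'\backslash\mD'$ of dimension $d\geq8$ that is not contained in the branch locus of $\mD'\to\Gamma'\backslash\mD'$. Let $Y$ be a smooth projective model, and choose a dense open set $Y^\circ\subset Y$ that is immersed in the complement of the branch locus.

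Near a general point of a prime divisor in $Y\setminus Y^\circ$ choose coordinates $q,s_2,\dots,s_d$ in which the divisor is $q=0$. Put $q=\ee(t)$. The period point $[z(t,s)]\in\mD'$ has a monodromy $\gamma\in\Gamma'$, whose sign we may choose. Write $\gamma=\gamma_0\exp\mN$, where $\gamma_0$ has finite order, $\mN$ is nilpotent, and the two commute. Let $o$ be the order of $\gamma_0$ on $T'_\Q$. By Schmid's nilpotent orbit theorem and norm estimates \cite{Schm} we can write
\[
z=\exp(t\mN)\,\psi,
\]
with $\psi$ holomorphic and nowhere zero as a function of $(q^{1/o},s)$, and
\begin{equation}\label{eq:norm}
C^{-1}\leq(z,\bar z)\leq C(\operatorname{Im}t)^2\qquad\text{for }\operatorname{Im}t\gg0.
\end{equation}

The vector $\psi|_{q=0}$ is an eigenvector of $\gamma_0$, say with eigenvalue $\alpha$. If $\alpha$ is real, we choose the sign of $\gamma$ so that $\alpha=1$. Pick an eigenvector $\varepsilon\in T'_\C$ for $\bar\alpha$ that is not orthogonal to $\psi(0)$, and normalise $(\psi,\varepsilon)=1$. Then
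\begin{equation}\label{eq:equiv}
\psi(t+1)=\alpha^{-1}\gamma_0\psi(t).
\end{equation}
The eigenvalues of $\gamma_0$ on $T'_\C$ can be written as
\[
\alpha,\ \bar\alpha,\ \alpha\ee(\theta_1),\dots,\alpha\ee(\theta_n),\qquad0\leq\theta_1\leq\dots\leq\theta_n<1.
\]
If $\alpha=1$, then $\sum\theta_i=m/2$, where $m$ is the rank of $\gamma_0-1$ on $T'_\Q$.

\subsection{Two vanishing orders}

Put $\psi_1=\mN\psi+\partial_t\psi$ and $\psi_j=\partial\psi/\partial s_j$ for $j\geq2$. Let $a\in\Q$ be the order in $q$ of $\psi\wedge\psi_1\wedge\dots\wedge\psi_d$.

\begin{Lemma}\label{lem:a}
We have $a\geq\theta_1+\dots+\theta_8$. If $\mN=0$, then also $a\geq1/o$.
\end{Lemma}

\begin{proof}
All factors of the wedge lie in $\psi^\perp$. This space projects isomorphically to $T'_\C/\C\varepsilon$, with bounded inverse, so we may compute in the quotient. There $\alpha^{-1}\gamma_0$ has eigenvalues $1,\ee(\theta_1),\dots,\ee(\theta_n)$. Every factor satisfies \eqref{eq:equiv}, so its coordinate belonging to $\ee(\theta_i)$ has order at least $\theta_i$. Hence each minor of size $d+1$ has order at least $\theta_1+\dots+\theta_d$. If $\mN=0$, then $\psi_1=\partial_t\psi$ has order at least $1/o$.
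\end{proof}

Let $F$ be a cusp form of weight $k$ for $\Gamma'$, with a character $\chi$ of finite order, that does not vanish identically on $Y$. By \eqref{eq:norm} the function $F(z)$ is bounded. Under $t\mapsto t+1$ it is multiplied by $\alpha^k\chi(\gamma)$. So it has an order $b(F)$ in $q$, and
\begin{equation}\label{eq:b}
b(F)\geq0,\qquad \ee(b(F))=\alpha^k\chi(\gamma),\qquad b(F)>0\ \text{ if }\mN\neq0.
\end{equation}
The last statement holds because for $\mN\neq0$ the period point tends to the boundary. If $\mN=0$, it converges to a point of $\mD'$ fixed by $\gamma$.

\subsection{A criterion}

\begin{Proposition}\label{prop:crit}
Let $l$ be a positive integer such that $a+b(F)/l\geq1$ along every prime divisor in $Y\setminus Y^\circ$. If $k\leq dl$, then $Y$ is not uniruled. If $k<dl$, then $Y$ is of general type.
\end{Proposition}

\begin{proof}
Let $\omega=-i\partial\bar\partial\log(z,\bar z)$. Around any point of $\mD'$ there are coordinates $\zeta\in\C^n$ in which $\omega$ has the potential
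\[
-\log\bigl(1-|\zeta|^2+\tfrac14|\zeta\cdot\zeta|^2\bigr)=|\zeta|^2+\tfrac12|\zeta|^4-\tfrac14|\zeta\cdot\zeta|^2+\cdots,
\]
where the dot is the standard bilinear product. So the bisectional curvature at tangent vectors $\xi,\eta$ is
\[
-|\xi|^2|\eta|^2-|\xi\cdot\bar\eta|^2+|\xi\cdot\eta|^2.
\]
Take $\xi$ tangent to $Y^\circ$ and sum over an orthonormal basis $\eta_1,\dots,\eta_d$ of the tangent space. By Bessel's inequality the sum is at most $-d|\xi|^2$. Bisectional curvature decreases on complex submanifolds, so $\operatorname{Ric}(\omega|_{Y^\circ})\leq-d\omega$.

Write $\|F\|^{2/l}\omega^d$ as $e^\varphi$ times the Euclidean volume form of a chart of $Y$. On $Y^\circ$ we obtain
\[
i\partial\bar\partial\varphi\geq(d-k/l)\,\omega\geq0.
\]
In the coordinates $(t,s)$ the density of $\omega^d$ is a constant times $|(Z,\bar Z)|/(z,\bar z)^{d+1}$, where
\[
Z=z\wedge\partial_tz\wedge\partial_{s_2}z\wedge\dots\wedge\partial_{s_d}z=\exp(t\mN)(\psi\wedge\psi_1\wedge\dots\wedge\psi_d).
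\]
Passing to $(q,s)$ and using \eqref{eq:norm}, we get for some constant $C'$
\[
e^\varphi=O\bigl(|q|^{2(a+b(F)/l-1)}\,|\log|q||^{C'}\bigr).
\]
A plurisubharmonic function that grows at most like a multiple of $\log|\log|q||$ is locally bounded above: apply the maximum principle to $\varphi+\epsilon\log|q|$ and let $\epsilon\to0$. So $\varphi$ extends plurisubharmonically over the general points of the divisors, and then over the remaining set of codimension two.

We have constructed a singular metric on $K_Y$ with non-negative curvature current. Thus $K_Y$ is pseudo-effective and $Y$ is not uniruled. If $k<dl$, the current is smooth and strictly positive on an open set, so $K_Y$ is big by \cite[Thm.~1.2]{Bou}.
\end{proof}

\subsection{Non-real eigenvalues}

\begin{Lemma}\label{lem:nonreal}
If $\alpha$ is not real, then $a\geq1$.
\end{Lemma}

\begin{proof}
We bound $\Sigma=\theta_1+\dots+\theta_8$, using only that the eigenvalues of $\gamma_0$ are stable under Galois conjugation. Adding an eigenvalue $1$ cannot increase $\Sigma$, so we may assume $n=9$. After a change of sign, $\alpha=\ee(-\eta)$ with $0<\eta<1/2$. Write the nine remaining eigenvalues as $\ee(\phi)$ with $|\phi|\leq1/2$, and let $j$ be the number of those with $|\phi|>\eta$. Pairing complex conjugates gives
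\[
\theta_1+\dots+\theta_9=9\eta+j/2.
\]
Let $j\leq1$. Then no Galois conjugate of $\alpha$ has $|\phi|>\eta$, which forces $\eta\geq1/6$. We have $\theta_9\leq2\eta$ if $j=0$, and $\theta_9=\eta+1/2$ if $j=1$. So $\Sigma\geq7\eta>1$.

Let $j\geq2$. Then $\Sigma>9\eta+j/2-1$, which suffices unless $j\leq3$ and $\eta<1/9$. In that case $\alpha$ has order $r\geq 10$ and degree at most $10$, so
\[
r\in\{10,11,12,14,15,16,18,20,22,24,30\}.
\]
Moreover at most one pair of primitive $r$-th roots of unity has $|\phi|\geq1/9$. This leaves $r=10$ and $r=12$. In both cases $\eta=1/r$ and $\theta_9=8/r$, so $\Sigma\geq1+1/r$.
\end{proof}

\subsection{Cusps}

The next lemma covers in particular the monodromies that act as glide reflections at a cusp. For these, \eqref{eq:b} alone only gives order $1/2$.

\begin{Lemma}\label{lem:cusp}
Suppose that $\gamma\in\tG$, that $\mN\neq0$, and that $\gamma_0-1$ has rank at most one on $T_\Q$. If $F$ is the restriction of a cusp form for $\Gamma$, then $b(F)\geq1$.
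\end{Lemma}

\begin{proof}
As for any degeneration of K3 type, $\mN$ has rank two, and its image contains a primitive isotropic vector $e\in T$ with $\mN e=0$ and $\mN(e^\perp)\subset\Q e$. The $(-1)$-eigenspace of $\gamma_0$ has dimension at most one. It is therefore killed by $\mN$, and so is orthogonal to $e$. Thus $\gamma e=e$.

By \ref{ss:moduli}, $\gamma$ acts on $L=(\Lambda^-)^\vee(2)\cong U(2)+E_{10}$. It fixes the line spanned by $D$, whose orthogonal complement in $L$ is $T_0$. Write $e=x+jh$ with $x\in E_{10}$. Then $j$ is even, so $x\notin2E_{10}$. Since $2L^\vee\subset L$, it follows that $(e,L)=\Z$. Hence $L=U+M$ with $e\in U$, where $M$ is even and $2M^\vee\subset M$. Put $M_0=M\cap T_0$.

In the tube domain coordinate $\zeta\in M_\C$ attached to $e$, the monodromy is
\[
\gamma(\zeta)=\sigma\zeta+\mu,\qquad\mu\in M.
\]
Here $\sigma$ is the identity or the reflection in a primitive vector $r\in M$ with $r^2\in\{-2,-4\}$. The map $\exp\mN$ is the translation by $\mu'=(\mu+\sigma\mu)/2\neq0$. As $\gamma$ fixes $D$, the vectors $r$ and $\mu'$ are orthogonal to $D$. So $r,\mu\in M_0$.

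Translations by $M_0$ belong to $\Gamma_0$. Therefore
\[
F=\sum c(\xi)\,\ee((\xi,\zeta)),
\]
with $\xi\in M_0^\vee$ in the open positive cone. For each such $\xi$ the function $\ee((\xi,\zeta(t,s)))$ is bounded and nowhere zero for $q\neq0$. So it is a non-negative power of $q^{1/2}$ times a unit. It follows that $\mu'$ lies in the closed positive cone and that $\zeta-t\mu'$ is holomorphic in $(q^{1/2},s)$. In particular the tube domain normalisation of $z$ differs from ours by a unit, and $b(F)\geq\min_\xi(\xi,\mu')$.

The numbers $(\xi,\mu')$ are positive and lie in $\frac12\Z$. Suppose that $(\xi,\mu')=1/2$. Then $\sigma$ is a reflection, $\mu'=\mu+ir/2$ for an odd integer $i$, and $(\xi,r)$ is a non-zero integer. Since $\mu'\perp r$,
\[
4\mu'^2=4\mu^2-i^2r^2\equiv-r^2\pmod 8.
\]
As $\mu'^2\geq0$, we get $4\mu'^2\geq-r^2$. The orthogonal complement of $\mu'$ and $r$ is then negative definite, so
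\[
\xi^2\leq\frac1{4\mu'^2}+\frac{(\xi,r)^2}{r^2}\leq0.
\]
This contradicts $\xi^2>0$.
\end{proof}

\section{Birational geometry of $\mB_N$}\label{s:proofs}

\subsection{Non-special divisors}

We first record a consequence of Lemma \ref{lem:stable}. Let $N>3$, and let $\gamma_0-1$ have rank at most three on $T_\Q$. Then
\begin{equation}\label{eq:minus}
-\gamma\in\tG\quad\Longrightarrow\quad-1\text{ is an eigenvalue of }\gamma\text{ on }T_\Q.
\end{equation}
Indeed, $N$ divides $\det(1+\gamma)$. Without the eigenvalue $-1$, the only eigenvalues other than $1$ would be at most one conjugate pair of order $3$, $4$ or $6$. The determinant would then divide $3\cdot2^{11}$.

\begin{Proposition}\label{prop:nonspecial}
Let $N\geq1157$. Then $\mB_N$ is of general type, and every uniruled prime divisor in $\mB_N$ is special.
\end{Proposition}

\begin{proof}
Let $Y$ be a model of $\mB_N$ or of a non-special prime divisor. Up to sign, a non-trivial isometry that fixes a divisor of $\mD$ pointwise is a reflection. So the branch divisors are special, and \ref{ss:setup} applies with $T'=T$. By Lemma \ref{lem:reg} and Proposition \ref{prop:forms} we have a form $\Psi_h$ of weight $8$ that does not vanish identically on $Y$. Put $b=b(\Psi_h)$. By Proposition \ref{prop:crit} it suffices to show that $a+b\geq1$.

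By Lemma \ref{lem:nonreal} we may assume $\alpha=1$. Lemma \ref{lem:a} gives $a>m/2-1$, so we may assume $m\leq3$. It also settles the case $\gamma=1$.

We claim that $b>0$ if $\gamma$ is a reflection, or if some power $g\neq1$ of $\gamma$ lies in $\tG$. By \eqref{eq:b} we may assume $\mN=0$. For a reflection the claim is part of Proposition \ref{prop:forms}. In the other case let $M$ be the orthogonal complement of the fixed lattice of $g$. It is orthogonal to the limit period, hence negative definite, and its rank is at most three. By Lemmas \ref{lem:stable} and \ref{lem:short} it contains a vector of square $-1$ or $-2$. So $\Psi_h$ vanishes at the limit period, as claimed.

Suppose that $1\neq\gamma\in\tG$. Then $b>0$, and $b\in m/2+\Z$ by \eqref{eq:b}.
\begin{itemize}
\item If $m=3$, then $a>1/2$ and $b\geq1/2$.
\item If $m=2$, then $b\geq1$.
\item If $m\leq1$ and $\mN\neq0$, then $b\geq1$ by Lemma \ref{lem:cusp}.
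\item If $m=1$ and $\mN=0$, then $b\geq1/2$, and $a\geq1/2$ by Lemma \ref{lem:a}.
\end{itemize}

Suppose that $-\gamma\in\tG$. Then $\chi(\gamma)=\det(-\gamma)$, so $b\in(m+1)/2+\Z$. By \eqref{eq:minus}, $-1$ is an eigenvalue.
\begin{itemize}
\item If $m=1$, then $\gamma$ is a reflection or $\mN\neq0$. So $b>0$, and hence $b\geq1$.
\item If $m=2$, then $\theta_8=\theta_9=1/2$. So $a\geq1/2$ and $b\geq1/2$.
\item If $m=3$ and $\gamma_0^2=1$, then $a\geq\theta_7+\theta_8=1$.
\item If $m=3$ and $\gamma_0^2\neq1$, then $1\neq\gamma^2\in\tG$. So $b>0$, and hence $b\geq1$. \qedhere
\end{itemize}
\end{proof}

\subsection{Special divisors}

Here $\Psi_h$ may vanish identically. We replace it by $\Phi$ and a form supplied by the following result, which is the case $a=1$ of \cite[Thm.~1.5]{Ma1}.

\begin{Theorem}[Ma]\label{thm:Ma}
For a lattice $T'$ of signature $(2,n)$ with $n\geq4$, let $\lambda$ be the Hodge class and $B$ the branch divisor on the modular variety of $O^+(T')$. Up to scaling, there are only finitely many $T'$ for which $\lambda-B/2$ is not big.
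\end{Theorem}

The lattice $T$ is the orthogonal complement of a vector of square $-N$ in the unimodular lattice $E_{10}+\langle1,-1\rangle$. So a lattice $T'=u^\perp\subset T$ is the orthogonal complement of a negative definite lattice of rank two. This has two consequences. First, $N$ is represented by a positive definite binary lattice of determinant $|\det T'|$. Secondly, $T'^\vee/T'$ is generated by two elements, so $T'$ is not a proper rescaling of an integral lattice.

By Theorem \ref{thm:Ma} we can therefore fix $\delta\geq2^{10}$, independent of $N$, such that $\lambda-B/2$ is big whenever $|\det T'|>\delta$.

\begin{Proposition}\label{prop:special}
Let $N>3$. A special divisor in $\mB_N$ with $|\det T'|>\delta$ is of general type.
\end{Proposition}

\begin{proof}
The divisor is birational to $\Gamma'\backslash\mD'$, so we are in \ref{ss:setup} with $d=n=8$. By the choice of $\delta$ there is a non-zero modular form $\Xi$ on $\mD'$, of some weight $l\geq4$, that vanishes to order at least $l$ on the mirror of each reflection of $T'$. The cusp form
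\[
F=\Phi^l\cdot(\Phi\,\Xi)
\]
is non-zero and has weight $5l+4<8l$. We verify that $a+b(F)/l\geq1$.

Again we may assume $\alpha=1$. Now $a\geq m/2$, so only $m\leq1$ needs attention.

Let $m=1$, so that $a\geq1/2$. If $\mN=0$, then $\gamma$ is a reflection of $T'$ and $b(\Phi\,\Xi)\geq l/2$. If $\mN\neq0$, then $b(\Phi)\geq1/2$ by \eqref{eq:b} and \ref{ss:char}.

Let $m=0$. If $\mN=0$, then $a\geq1$ by Lemma \ref{lem:a}. So let $\mN\neq0$. Since $\gamma u=\pm u$, the rank of $\gamma_0-1$ on $T_\Q$ is at most one. If $\gamma\in\tG$, then $b(\Phi)\geq1$ by Lemma \ref{lem:cusp}. If $-\gamma\in\tG$, then $\gamma u=-u$ by \eqref{eq:minus}. Lemma \ref{lem:stable}, applied to $-\gamma$ and $T'$, shows that $\det T'$ divides $2^{10}$. This is excluded by the choice of $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $N$ be as in the theorem. Then every special divisor in $\mB_N$ has $|\det T'|>\delta$. By Propositions \ref{prop:nonspecial} and \ref{prop:special}, neither $\mB_N$ nor any prime divisor in it is uniruled. The image of a unirational base is unirational, so a family over such a base has at most seven moduli. Theorem \ref{thm1} attains this number over $\Q$.

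There are finitely many positive definite binary lattices of determinant at most $\delta$. By Bernays' theorem \cite{Ber}, each represents $O(x/\sqrt{\log x})$ integers up to $x$. This bounds the number of exceptional levels. \qed

\subsection{Proof of Theorem \ref{thm3}}

In view of Proposition \ref{prop:nonspecial}, only uniruledness remains. On the Baily--Borel compactification of $\Gamma\backslash\mD$ the Hodge class $\lambda$ is ample. The canonical class is $K=9\lambda-B/2$, where $B/2$ pulls back to the reduced sum of the mirrors in $\mD$.

For $\mu\in T_0^\vee$ and $\nu>0$ consider the divisor $\sum v^\perp$ on $\mD$, summed over all $v\in\mu+T_0$ with $v^2=-2\nu$. By Kudla's degree formula \cite{Ku} and the formula of Bruinier and Kuss for Eisenstein coefficients \cite{BK}, its degree on the quotient, divided by $\lambda^9$, is
\[
c(\nu,\mu)=\frac{(2\pi)^{11/2}\,\nu^{9/2}}{\Gamma(11/2)\sqrt{4N}}\ \prod_p\delta_p.
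\]
Here $\delta_p$ is the $p$-adic density of solutions of $v^2/2=-\nu$ in $\mu+T_0$. (To check the normalisation, note that for $U+E_{10}$ and $\nu=1$ the analogous expression is $504$. This is twice the weight of the Borcherds product with simple zeros on the mirrors, as $v$ and $-v$ are both counted.)

Fix the coordinate of $v$ along $h$. Modulo $p$, the quadratic form $x^2/2$ on $E_{10}$ takes each value at no fewer than $p^9-p^4$ non-zero vectors. All of these are smooth points, so Hensel's lemma gives $\delta_p\geq1-p^{-5}$.

The vectors of square $-2$ and $-1$ in $T$ correspond to $(\nu,\mu)=(1,0)$ and $(\frac12,h)$. Each of their mirrors is counted twice. Therefore
\[
\frac{(B/2)\cdot\lambda^8}{\lambda^9}\ \geq\ \frac{c(1,0)+c(\frac12,h)}2\ \geq\ \frac{(2\pi)^{11/2}(1+2^{-9/2})}{4\,\Gamma(11/2)\,\zeta(5)\sqrt N}\ >\ \frac{118}{\sqrt N}.
\]
For $N\leq171$ the last number exceeds $9$, so $K\cdot\lambda^8<0$. General complete intersection curves for a multiple of $\lambda$ lie in the smooth locus and have negative canonical degree. By the criterion of Miyaoka and Mori \cite{MM}, $\mB_N$ is uniruled. \qed

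\begin{thebibliography}{99}

\bibitem{Al} D.~Allcock, \emph{The period lattice for Enriques surfaces}, Math. Ann. 317 (2000).

\bibitem{Ba} I.~Barros, \emph{A simple criterion for the uniruledness of an orthogonal modular variety}, arXiv:2503.16201.

\bibitem{BBFW} I.~Barros, P.~Beri, L.~Flapan, B.~Williams, \emph{Cones of Noether--Lefschetz divisors and moduli spaces of hyperk\"ahler manifolds}, arXiv:2407.07622.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{Beau} A.~Beauville, \emph{On the Brauer group of Enriques surfaces}, Math. Res. Lett. 16 (2009).

\bibitem{Ber} P.~Bernays, \emph{\"Uber die Darstellung von positiven, ganzen Zahlen durch die primitiven, bin\"aren quadratischen Formen einer nicht-quadratischen Diskriminante}, Dissertation, G\"ottingen, 1912.

\bibitem{Bo1} R.~Borcherds, \emph{The moduli space of Enriques surfaces and the fake monster Lie superalgebra}, Topology 35 (1996).

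\bibitem{Bo2} R.~Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998).

\bibitem{Bou} S.~Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. 13 (2002).

\bibitem{BK} J.~H.~Bruinier, M.~Kuss, \emph{Eisenstein series attached to lattices and modular forms on orthogonal groups}, Manuscripta Math. 106 (2001).

\bibitem{CS} J.~H.~Conway, N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{CDL} F.~Cossec, I.~Dolgachev, C.~Liedtke, \emph{Enriques surfaces I}, Springer, 2025.

\bibitem{GS} A.~Garbagnati, M.~Sch\"utt, \emph{Enriques surfaces -- Brauer groups and Kummer structures}, Michigan Math. J. 61 (2012), arXiv:1006.4952.

\bibitem{GH} V.~Gritsenko, K.~Hulek, \emph{Uniruledness of orthogonal modular varieties}, J. Algebraic Geom. 23 (2014).

\bibitem{GHS1} V.~Gritsenko, K.~Hulek, G.~K.~Sankaran, \emph{The Kodaira dimension of the moduli of K3 surfaces}, Invent. Math. 169 (2007).

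\bibitem{GHS2} V.~Gritsenko, K.~Hulek, G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).

\bibitem{HS} K.~Hulek, M.~Sch\"utt, \emph{Enriques surfaces and jacobian elliptic K3 surfaces}, Math. Z. 268 (2011).

\bibitem{HN} J.~Huryn, W.~C.~Newman, \emph{On the torsion in the Chow motive of an Enriques surface}, arXiv:2609.04360.

\bibitem{KS} C.~Koca, A.~S.~Sert\"oz, \emph{Irreducible Heegner divisors in the period space of Enriques surfaces}, arXiv:math/0509687.

\bibitem{Ku} S.~Kudla, \emph{Integrals of Borcherds forms}, Compositio Math. 137 (2003).

\bibitem{Ma1} S.~Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. 212 (2018), arXiv:1701.03225.

\bibitem{Ma2} S.~Ma, \emph{Special holomorphic tensors on orthogonal modular varieties and applications to the Lang conjecture}, arXiv:2109.10801.

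\bibitem{MM} Y.~Miyaoka, S.~Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. 124 (1986).

\bibitem{Sch} N.~R.~Scheithauer, \emph{Automorphic forms, fake monster algebras and hyperbolic reflection groups}, arXiv:math/0007163.

\bibitem{Schm} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem{SV} A.~N.~Skorobogatov, D.~Valloni, \emph{Enriques involutions and Brauer classes}, arXiv:2202.08030.

\bibitem{We} R.~Weissauer, \emph{Untervariet\"aten der Siegelschen Modulmannigfaltigkeiten von allgemeinem Typ}, Math. Ann. 275 (1986).

\end{thebibliography}

\end{document}
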